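\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\CR}{\mathbf{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\hardy}{\mathfrak{h}}
\newcommand{\p}{\partial}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{A short proof of the $L^p$-$L^q$ estimates\\
for Fourier integral operators with caustics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a simpler proof of Comech's $L^p\to L^q$ estimates for Fourier
integral operators with simple caustics of index at most $m$. The kernel at
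frequency $\lambda$ is dominated by one explicit positive function, whose level
sets are estimated by changes of variables and Chebyshev's inequality. We use
no dyadic decomposition near the caustic, no $T^*T$ estimate for its pieces, and
no appeal to the Seeger--Sogge--Stein theorem.

\noindent
The same argument removes the loss of $\epsilon$ on the two critical segments,
and it extends Comech's Hardy space estimates from $m\le2$ to all $m$.
\end{abstract}

\begin{flushright}
\footnotesize
\textsf{\dots the appetite of her eye did seem to scorch me up like a burning-glass!}\\[2pt]
William Shakespeare, \emph{The Merry Wives of Windsor}.
\end{flushright}

\section{Introduction}

A wave is brightest where neighboring rays meet, that is, on its caustic. For a
Fourier integral operator $\F\in I^\mu(X,Y,\CR)$ with $\dim X=\dim Y=n$, the
caustics are the points where the projection $\pi:\CR\to X\times Y$ has rank
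less than $2n-1$. The kernel is unusually large there, and the
$L^1\to L^\infty$ estimate loses derivatives. Comech \cite[Theorem 3.5]{Co}
proved that for simple caustics of finite index the loss is confined to an
explicit region around the line $q=p'$, and he bounded the loss in that region.
Our purpose is to give a simpler proof of his theorem.

The $L^2$ theory of Fourier integral operators is due to H\"ormander \cite{Ho},
and the $L^p$ theory to Seeger, Sogge and Stein \cite{SSS}. For $L^p\to L^{p'}$
estimates for hyperbolic equations, see \cite{Str,Br,Su}. The size of
oscillatory integrals at caustics is described in \cite{Du}. Joly, M\'etivier
and Rauch \cite{JMR} found that their $L^q$ norms do not feel the caustic when
$q$ is below a critical exponent. More recent work on the effect of focusing
\cite{GW,JZ} deals with sup-norm and dispersive estimates. We know of no proof
of Comech's theorem other than the original one.

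\bigskip

That proof cuts each frequency piece $\F_\lambda$ into about $\log\lambda$
operators $\F_{\lambda,\sigma}$, according to the size $\sigma$ of the angular
Hessian of the phase, with a special last piece at
$\sigma\approx\lambda^{-m/(m+2)}$. Two $L^1\to L^\infty$ bounds on these
operators are derived from a phase with two oscillatory variables. An
$L^1\to L^2$ bound is derived from $\F_{\lambda,\sigma}^*\F_{\lambda,\sigma}$
and a second phase, with $n$ oscillatory variables. The bounds are then
interpolated and summed in $\sigma$. The range $q<2$ is treated separately, by
means of the Hardy space theorem of \cite{SSS}.

We leave $\F_\lambda$ in one piece, keep a single phase $\tau\Phi(x,\alpha,y)$,
and take absolute values at the start. Integration by parts bounds the kernel
by $\lambda^{\mu+\frac{n+1}2}W_\lambda$, where
\[
W_\lambda(x,y)=\lambda^{1/2}\int
\frac{d\alpha}{(1+\lambda^2\Phi^2)(1+\lambda\Phi'^2)},
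\qquad \Phi'=\p_\alpha\Phi .
\]
Fix a level $h$. Those $\alpha$ for which $|\Phi'|>\lambda^{-1/2}h^{-1}$ or
$|\Phi''|>h^{-2}$ contribute only $O(h)$ to $W_\lambda$. Since $\Phi$ and
$\Phi'$ can serve as two of the $x$-coordinates, the remaining part of
$W_\lambda$ has integral $O(\lambda^{-1}h^{-1-2/m})$ in $x$. By Chebyshev's
inequality,
\[
|\{x: W_\lambda(x,y)>h\}|\le C\lambda^{-1}h^{-2-2/m}.
\]
This is the estimate at the critical exponent $q_m=2+2/m$. The $L^1$ and
$L^\infty$ bounds on $W_\lambda$ are immediate, and interpolation with $L^2$
then reaches every pair $(p,q)$, including those with $q<2$.

Several ingredients are borrowed. The reduction to two oscillatory variables
and the final interpolation follow \cite{Co}. The $O(h)$ bound is the van der
Corput type argument of \cite[Lemma 4.4]{Co}, which we reprove in two lines.
The scales $\lambda^{-1}$ and $\lambda^{-1/2}$ in $W_\lambda$ are those of
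\cite{SSS}. Oscillatory integrals are compared with positive quantities in, for
example, \cite{BNW,BGZZ,Gr}. Letting a cut depend on the level is a familiar
way to prove weak-type bounds, as in \cite{Bo}. What we add is the observation
that the positive majorant already obeys all the required bounds, so that a
volume computation can replace the $L^2$ analysis near the caustic.

\bigskip

Section \ref{s-caustics} contains the definitions and the volume computation.
The results are stated in Section \ref{s-results}, and the main theorem is
proved in Section \ref{s-proof}. Section \ref{s-hardy} adds the Hardy space
estimates. Appendix \ref{s-app} checks that the hypotheses do not depend on the
phase function. No result of \cite{Co} is used in the proofs.

\section{Caustics of canonical relations}\label{s-caustics}

We write $A\lesssim B$ if $A\le CB$, where $C$ may depend on the operator and
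on the Lebesgue exponents, but not on the variables or on parameters such as
$\lambda$, $h$, $\sigma$.

\subsection{Phase functions}

Let $X$ and $Y$ be smooth manifolds of dimension $n$, and let
$\CR\subset(T^*X\setminus0)\times(T^*Y\setminus0)$ be a smooth homogeneous
canonical relation. Microlocally, the kernel of $\F\in I^\mu(X,Y,\CR)$ is
\begin{equation}\label{kernel}
\int_{\R^N}e^{i\phi(x,\theta,y)}a(x,\theta,y)\,d\theta,
\qquad a\in S^{\mu+(n-N)/2}_{1,0},
\end{equation}
with a non-degenerate phase $\phi$. We identify $\CR$ locally with the manifold
$\{\phi'_\theta=0\}$. Besides the rules for adjoints and for composition with
pseudodifferential operators, we use two facts from \cite{Ho}.

\begin{itemize}
\item[(H1)] If $\rank d\pi=2n-N$ at $\zeta_0\in\CR$, then $\CR$ is parametrized
near $\zeta_0$ by a phase with $N$ oscillatory variables. An operator that is
microlocally supported close enough to the ray through $\zeta_0$ has, up to a
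smooth term, the kernel \eqref{kernel} with this phase and with $a$ supported
in a prescribed conic neighborhood of $\zeta_0$.
\item[(H2)] If $\CR$ is a local graph, $\mu=0$, and $a$ is compactly supported
in $(x,y)$, then \eqref{kernel} defines a bounded operator on $L^2$. For a
fixed phase and support, its norm is controlled by finitely many seminorms
of~$a$.
\end{itemize}

The caustic set is $\Sigma(\CR)=\{\rank d\pi<2n-1\}$. Write
$\phi=\tau\Phi(x,\alpha,y)$, where $\tau=|\theta|$ and $\alpha$ denotes local
coordinates on the unit sphere. Let $\D$ be the restriction of
$\det\Phi''_{\alpha\alpha}$ to $\CR$.

\begin{definition}[{\cite[Definitions 2.8, 2.9]{Co}}]\label{d-simple}
A point $\zeta_0\in\Sigma(\CR)$ is a \emph{simple caustic} if $\rank d\pi=2n-2$
and $d\D\ne0$ at $\zeta_0$. It has \emph{index at most $m$} if
$V^j\D(\zeta_0)\neq0$ for some $j\le m$ and some smooth vector field $V$ on
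$\CR$ which lies in $\ker d\pi$ along $\Sigma(\CR)$.
\end{definition}

\subsection{Sublevel sets}

The first lemma is classical; see, for instance, \cite{CCW}.

\begin{lemma}\label{l-1d}
Let $g$ be a smooth real function on an interval $I$, with $|g^{(k)}|\ge c>0$
for some $k\ge1$. Then, for measurable $G\ge0$ and $\varepsilon>0$,
\begin{gather}
\int_I G(g)\,|g'|\,d\alpha\le k\int_\R G, \label{change}\\
|\{\alpha\in I:|g|\le\varepsilon\}|\le C_{k,c}\,\varepsilon^{1/k}. \label{sublevel}
\end{gather}
\end{lemma}

\begin{proof}
By Rolle's theorem, $g$ has at most $k$ intervals of monotonicity. This gives
\eqref{change}, and hence \eqref{sublevel} for $k=1$. For $k>1$, \eqref{change}
yields $|\{|g|\le\varepsilon\}|\le|\{|g'|\le\eta\}|+2k\varepsilon/\eta$. Take
$\eta=\varepsilon^{1-1/k}$ and use induction.
\end{proof}

Near a simple caustic we take $N=2$, by (H1). Then $\alpha$ is a single
variable, and we write $\Phi',\Phi'',\Phi^{(j)}$ for derivatives in $\alpha$.
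Thus $\CR=\{\Phi=\Phi'=0\}$, the differentials $d\Phi$ and $d\Phi'$ are
independent, and $\D=\Phi''|_\CR$. The kernel of $d\pi$ always contains
$\p_\tau$, and it contains $\p_\alpha$ exactly when $\Phi''=0$. Hence
$\Sigma(\CR)=\{\Phi=\Phi'=\Phi''=0\}$.

\begin{lemma}\label{l-volume}
Let $\CR\to Y$ be a submersion, and let $\zeta_0=(x_0,\tau_0,\alpha_0,y_0)$ be a
simple caustic of index at most $m$. There is a product of balls
$U_X\times I\times U_Y$ centered at $(x_0,\alpha_0,y_0)$ on which
\begin{equation}\label{type}
|\Phi^{(k+2)}|\ge c>0\qquad\text{for a fixed }k\in\{1,\dots,m\},
\end{equation}
and such that, for $y\in U_Y$, $0<\sigma\le\infty$ and measurable $G\ge0$,
\begin{equation}\label{volume}
\iint_{\{(x,\alpha)\in U_X\times I\,:\,|\Phi''|\le\sigma\}}
G(\Phi,\Phi')\,dx\,d\alpha
\lesssim\min(1,\sigma^{1/m})\int_{\R^2}G .
\end{equation}
\end{lemma}

\begin{proof}
Let $J_i$ be the ideal generated by $\Phi,\Phi',\dots,\Phi^{(i)}$ in the ring of
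germs at $\zeta_0$ of smooth functions of $(x,\tau,\alpha,y)$. Consider a vector
field $V$ whose $\p_x$- and $\p_y$-coefficients lie in $J_2$, and let $e$ be its
$\p_\alpha$-coefficient. Then $V\Phi^{(i)}\equiv e\,\Phi^{(i+1)}$ modulo $J_2$.
Hence $VJ_i\subset J_{i+1}$ for $i\ge1$, and by induction
\begin{equation}\label{ideal}
V^j\Phi''\equiv e^j\,\Phi^{(j+2)}\pmod{J_{j+1}}.
\end{equation}

First let $V$ be a smooth extension of the field in Definition \ref{d-simple}.
Its $\p_x$- and $\p_y$-coefficients vanish on $\{\Phi=\Phi'=\Phi''=0\}$. They lie
in $J_2$, because $d\D\ne0$ means that $d\Phi,d\Phi',d\Phi''$ are independent.
By \eqref{ideal}, $\Phi^{(k+2)}(\zeta_0)\ne0$ for some $1\le k\le m$. We take the
least such $k$. This gives \eqref{type}.

Next, $d_x\Phi$ and $d_x\Phi'$ are independent at $\zeta_0$. Indeed, $d\Phi$ and
$d\Phi'$ have no $d\tau$ or $d\alpha$ component there. A combination of them
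with no $dx$ component is therefore a combination of the $dy_i$ that
annihilates $T_{\zeta_0}\CR$. It is zero, since $\CR\to Y$ is a submersion, and
so its coefficients are zero.

After renumbering the $x_i$, we may thus replace the coordinates $x_1,x_2$ by
$u=\Phi$, $v=\Phi'$. Differentiation in $\alpha$ in the new coordinates is the
field
\[
Z=\p_\alpha-\Phi'\p_u-\Phi''\p_v .
\]
Formula \eqref{ideal} applies to $Z$ with $e=1$, and gives
$Z^k\Phi''(\zeta_0)=\Phi^{(k+2)}(\zeta_0)\ne0$. Choose a small box in the new
coordinates on which $|Z^k\Phi''|\ge c$, and take $U_X\times I\times U_Y$ inside
it. To obtain \eqref{volume}, pass to the new coordinates and integrate first
in $\alpha$. By \eqref{sublevel}, this produces the factor
$\min(1,\sigma^{1/k})\le\min(1,\sigma^{1/m})$.
\end{proof}

\begin{remark}\label{r-type}
Definition \ref{d-simple} served only to provide a phase with $N=2$ and with
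$\Phi^{(k+2)}(\zeta_0)\ne0$ for some $k\le m$. Both theorems below hold under
this weaker assumption. A caustic of type $A_{k+1}$, $k\le m$, satisfies it by
definition.
\end{remark}

\section{Main results}\label{s-results}

\begin{definition}
For an integer $m\ge1$ and $1\le p\le q\le\infty$, put
\[
q_m=2+\frac2m,\qquad \kappa=\frac12-\frac1{m+2},\qquad
\delta_p=\frac1p-\frac12,\qquad \delta_q=\frac12-\frac1q .
\]
With $t_+=\max(t,0)$, let
\begin{equation}\label{s}
s(p,q)=n\delta_p+\delta_q+\frac{\big((m+1)\delta_q-\delta_p\big)_+}{m+2}
\qquad\text{if }q\le p',
\end{equation}
and let $s(p,q)=s(q',p')$ if $q>p'$. In particular,
\begin{equation}\label{s1}
s(1,q)=\frac{n+1}2-\frac1q+\kappa\Big(1-\frac{q_m}q\Big)_+ .
\end{equation}
\end{definition}

As usual, $L^p_s$ is the Sobolev space, $\hardy^1$ is the local Hardy space,
and $\hardy^1_s$ is the Sobolev space built on $\hardy^1$.

\begin{theorem}\label{t-main}
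Suppose that $\CR$ is a local graph and that all its caustics are simple of
index at most $m$. Let $\F\in I^\mu(X,Y,\CR)$ have a compactly supported
kernel. Then
\[
\F:\;L^p_{\mu+s(p,q)}(Y)\to L^q(X)
\]
is bounded whenever $1<p<q<\infty$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 3.5]{Co}. The segments $\delta_p=(m+1)\delta_q$ and
$\delta_q=(m+1)\delta_p$ divide the range $1<p<q<\infty$ into the three open
regions of that theorem. They are $\mathfrak A_m=\{\delta_p>(m+1)\delta_q\}$,
$\mathfrak B_m=\{\delta_q>(m+1)\delta_p\}$, and the region $\mathfrak C_m$
between them. Since $\frac12+\kappa=\frac{m+1}{m+2}$,
\[
s(p,q)=\begin{cases}
n\delta_p+\delta_q&\text{in }\mathfrak A_m,\\
n\delta_q+\delta_p&\text{in }\mathfrak B_m,\\
n\delta_p+(\delta_p+\delta_q)(\frac12+\kappa)+(\delta_q-\delta_p)
&\text{in }\mathfrak C_m,\ q\le p',\\
n\delta_q+(\delta_p+\delta_q)(\frac12+\kappa)+(\delta_p-\delta_q)
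&\text{in }\mathfrak C_m,\ q>p'.
\end{cases}
\]
These are Comech's exponents. In \cite{Co} the symbol is assumed to be
classical, and the estimates on the two segments lose $\epsilon$ derivatives
\cite[Remark 3.10]{Co}.
\end{remark}

\begin{theorem}\label{t-hardy}
Suppose that $\CR\to Y$ is a submersion and that all caustics of $\CR$ are
simple of index at most $m$. Let $\F\in I^\mu(X,Y,\CR)$ have a compactly
supported kernel. Then
\[
\F:\;\hardy^1_{\mu+s(1,q)}(Y)\to L^q(X)
\]
is bounded for $2\le q\le\infty$, $q\ne q_m$.
\end{theorem}

\begin{remark}
This is \cite[Theorem 3.11]{Co} when $m\le2$, the symbol is classical, and
$\CR\to X$ is a submersion as well.
\end{remark}

\section{Microlocal techniques: a positive majorant}\label{s-proof}

This section contains the proof of Theorem \ref{t-main}. Until
\S\ref{ss-pq} we use only the weaker hypotheses of Theorem \ref{t-hardy}.

\subsection{Dyadic decomposition}

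By a finite microlocal partition of unity and (H1), we may work in $\R^n$ and
assume that the kernel of $\F$ is \eqref{kernel}, in one of two forms.
\begin{itemize}
\item \emph{Caustic case:} $N=2$, and the symbol is compactly supported in
$(x,\alpha,y)$ within the set $U_X\times I\times U_Y$ of Lemma \ref{l-volume}.
\item \emph{Regular case:} $N=1$, $\phi=\tau\Phi(x,y)$ with $\tau>0$, and the
symbol is compactly supported in $(x,y)$ within a product of balls
$U_X\times U_Y$.
\end{itemize}
The covectors $d_x\Phi$ and $d_y\Phi$ do not vanish on $\CR$. We take the balls
so small that one derivative $\p_{x_i}\Phi$ and one derivative $\p_{y_j}\Phi$
stay away from zero, and each derivative of $\Phi$ is bounded.

Let $\lambda$ run over $2,4,8,\dots$, and fix $\beta\in C_0^\infty((\frac12,2))$
with $\sum_\lambda\beta(\tau/\lambda)=1$ for $\tau\ge2$. Inserting the factor
$\beta(\tau/\lambda)$ in \eqref{kernel} defines an operator $\F_\lambda$, and
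$\F-\sum\F_\lambda$ is smoothing. In the caustic case, the substitution
$\tau=\lambda t$ shows that $\F_\lambda$ has the kernel
\begin{equation}\label{K}
K_\lambda(x,y)=\lambda^{\mu+\frac{n+1}2}\,\lambda^{1/2}
\int_I\int_{1/2}^2e^{i\lambda t\Phi}\,b_\lambda(x,t,\alpha,y)\,dt\,d\alpha ,
\end{equation}
where the $b_\lambda$ form a bounded set in $C_0^\infty$. In the regular case,
the factor $\lambda^{1/2}$ and the integration in $\alpha$ are absent.

\subsection{The majorant and its level sets}

Let $w(t)=(1+t^2)^{-1}$. On $U_X\times U_Y$ define
\[
W_\lambda=\lambda^{1/2}\int_Iw(\lambda\Phi)\,w(\lambda^{1/2}\Phi')\,d\alpha
\]
in the caustic case, and $W_\lambda=w(\lambda\Phi)$ in the regular case.

\begin{lemma}\label{l-majorant}
$|K_\lambda|\lesssim\lambda^{\mu+\frac{n+1}2}\,W_\lambda$.
\end{lemma}

\begin{proof}
The function $E=e^{i\lambda t\Phi}$ satisfies
\[
E=w(\lambda^{1/2}\Phi')\,(1-it^{-1}\Phi'\p_\alpha)E,
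\qquad
E=w(\lambda\Phi)\,(1-\p_t^2)E .
\]
Insert the first identity in \eqref{K} and integrate by parts. Since
\[
\Big|\p_\alpha\frac{\Phi'}{1+\lambda\Phi'^2}\Big|
\le\frac{|\Phi''|}{1+\lambda\Phi'^2},
\]
the new amplitude and its $t$-derivatives are $O(w(\lambda^{1/2}\Phi'))$. Now
insert the second identity and integrate by parts in $t$. In the regular case
only this last step is needed.
\end{proof}

\begin{proposition}\label{p-level}
Uniformly in $y\in U_Y$, $\lambda\ge2$ and $h>0$,
\begin{gather}
\int_{U_X}W_\lambda\,dx\lesssim\lambda^{-1},
\qquad \sup_{x\in U_X}W_\lambda\lesssim\lambda^\kappa,\label{easy}\\
|\{x\in U_X:W_\lambda>h\}|\lesssim\lambda^{-1}h^{-q_m}.\label{weak}
\end{gather}
\end{proposition}

\begin{proof}
In the regular case $W_\lambda\le1$, and
$\int W_\lambda\,dx\lesssim\lambda^{-1}$ because $|\p_{x_i}\Phi|\ge c$. These two
bounds imply \eqref{weak}.

Consider the caustic case. The first bound in \eqref{easy} is \eqref{volume}
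with $\sigma=\infty$. By \eqref{type} and \eqref{sublevel}, for $\nu\ge1$ we have
\begin{equation}\label{w-int}
\int_Iw(\nu\Phi)\,d\alpha
=\int_0^\infty|\{\alpha\in I:\nu|\Phi|\le t\}|\;|w'(t)|\,dt
\lesssim\nu^{-\frac1{k+2}}\le\nu^{-\frac1{m+2}} .
\end{equation}
Taking $\nu=\lambda$ gives the second bound.

To prove \eqref{weak}, put $\varepsilon=\lambda^{-1/2}h^{-1}$ and split the
integral defining $W_\lambda$ into three parts. By \eqref{type}, inequality
\eqref{change} applies both to $g=\Phi$ and to $g=\Phi'$. The part where
$|\Phi'|>\varepsilon$ is therefore at most
\[
\lambda^{1/2}\varepsilon^{-1}\int_Iw(\lambda\Phi)\,|\Phi'|\,d\alpha
\lesssim\lambda^{-1/2}\varepsilon^{-1}=h .
\]
The part where $|\Phi'|\le\varepsilon$ and $|\Phi''|>h^{-2}$ is at most
\[
\lambda^{1/2}h^2\int_{\{|\Phi'|\le\varepsilon\}}|\Phi''|\,d\alpha
\lesssim\lambda^{1/2}h^2\varepsilon=h .
\]
Thus $W_\lambda\le C_0h+R$, where $R$ is the part with $|\Phi'|\le\varepsilon$
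and $|\Phi''|\le h^{-2}$. Apply \eqref{volume} with $\sigma=h^{-2}$ and
$G(u,v)=\lambda^{1/2}w(\lambda u)\mathbf 1_{\{|v|\le\varepsilon\}}$:
\[
\int_{U_X}R\,dx\lesssim h^{-2/m}\lambda^{-1/2}\varepsilon
=\lambda^{-1}h^{-1-2/m}.
\]
By Chebyshev's inequality,
\[
|\{W_\lambda>(C_0+1)h\}|\le|\{R>h\}|\lesssim\lambda^{-1}h^{-2-2/m}.
\]
Since $h>0$ is arbitrary, \eqref{weak} follows.
\end{proof}

\subsection{$L^1\to L^r$ estimates}

\begin{proposition}\label{p-1r}
For $1\le r\le\infty$, $r\neq q_m$, we have
$\norm{\F_\lambda}_{L^1\to L^r}\lesssim\lambda^{\mu+s(1,r)}$.
For $r=q_m$ the same holds with the weak space $L^{r,\infty}$ in place of $L^r$.
\end{proposition}

\begin{proof}
We use Lemma \ref{l-majorant} and Minkowski's integral inequality, which is
also valid in the normable space $L^{q_m,\infty}$. In view of \eqref{s1}, it
suffices to bound the corresponding norm of $W_\lambda(\cdot,y)$ by
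$C\lambda^{-1/r+\kappa(1-q_m/r)_+}$. For $r=1,\infty,q_m$ this is Proposition
\ref{p-level}. For all other $r$, the same proposition gives
\[
\int W_\lambda^r\,dx
\lesssim\lambda^{-1}\int_0^{C\lambda^\kappa}h^{r-1}\min(h^{-1},h^{-q_m})\,dh
\lesssim\lambda^{-1+\kappa(r-q_m)_+}.\qedhere
\]
\end{proof}

\subsection{$L^p\to L^q$ estimates}\label{ss-pq}

What remains is standard. Let $\CR$ be a local graph, so that
$\norm{\F_\lambda}_{L^2\to L^2}\lesssim\lambda^\mu$ by (H2). If $1<p<2$ and
$p\le q\le p'$, then
\[
\Big(\frac1p,\frac1q\Big)
=(1-\vartheta)\Big(\frac12,\frac12\Big)+\vartheta\Big(1,\frac1r\Big)
\]
for some $0<\vartheta<1$ and $1\le r\le\infty$. Moreover
$s(p,q)=\vartheta s(1,r)$, since \eqref{s} is positively homogeneous in
$(\delta_p,\delta_q)$. Proposition \ref{p-1r} and the Riesz--Thorin theorem give
\begin{equation}\label{dyadic}
\norm{\F_\lambda}_{L^p\to L^q}\lesssim\lambda^{\mu+s(p,q)},
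\qquad 1<p<2,\quad p\le q\le p' .
\end{equation}
On the critical segment $r=q_m$ we use the Marcinkiewicz theorem \cite{BL}
instead. It turns bounds $A_0$ for $L^2\to L^2$ and $A_1$ for
$L^1\to L^{q_m,\infty}$ into the bound $CA_0^{1-\vartheta}A_1^\vartheta$ for
$L^p\to L^q$, because $q_m\ne2$ and $p\le q$.

To sum in $\lambda$, let $P_\lambda=\chi(D/\lambda)$, where
$\chi\in C_0^\infty(\R^n\setminus0)$ is real, radial, and equal to $1$ on a
sufficiently large annulus. The Littlewood--Paley inequality \cite{St} and its
dual state that, for $1<p,q<\infty$,
\begin{equation}\label{LP}
\Big\|\Big(\sum|P_\lambda f|^2\Big)^{1/2}\Big\|_p\lesssim\norm f_p,
\qquad
\Big\|\sum P_\lambda g_\lambda\Big\|_q
\lesssim\Big\|\Big(\sum|g_\lambda|^2\Big)^{1/2}\Big\|_q .
\end{equation}
We may replace $\F_\lambda$ by $P_\lambda\F_\lambda P_\lambda$. Indeed, the kernel
of the difference has the Fourier transform
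$(1-\chi(\xi/\lambda)\chi(\eta/\lambda))\widehat K_\lambda(\xi,\eta)$. Both
$|\nabla_x\Phi|$ and $|\nabla_y\Phi|$ are comparable to $1$. So, on the support
of the first factor, the $(x,y)$-gradient of
$\lambda t\Phi-x\cdot\xi-y\cdot\eta$ has length at least
$c(\lambda+|\xi|+|\eta|)$. Integration by parts in $(x,y)$ shows that every
Schwartz seminorm of this kernel is $O(\lambda^{-1})$. The differences therefore
add up to an operator with a Schwartz function as its kernel.

\begin{proof}[Proof of Theorem \ref{t-main}]
The hypotheses are symmetric in $X$ and $Y$. By duality we may assume that
$q\le p'$, and then $p<2$. Composing $\F$ with a properly supported elliptic
pseudodifferential operator, we may also assume that $\mu=-s(p,q)$. After the
reductions above, it is enough to bound the finite sums
$T=\sum P_\lambda\F_\lambda P_\lambda$ from $L^p$ to $L^q$ uniformly.

If $q\ge2$, then \eqref{LP}, \eqref{dyadic} and Minkowski's inequality give, as
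in \cite[Lemma 2.1]{Se},
\begin{equation}\label{sum}
\norm{Tf}_q\lesssim\Big(\sum\norm{\F_\lambda P_\lambda f}_q^2\Big)^{1/2}
\lesssim\Big(\sum\norm{P_\lambda f}_p^2\Big)^{1/2}\lesssim\norm f_p .
\end{equation}

If $q<2$, we argue as in the Sobolev embedding theorem. Put
$\gamma=s(p,q)-s(q,q)=n(\frac1p-\frac1q)\in(0,n)$. By \eqref{dyadic},
$\norm{\F_\lambda}_{L^q\to L^q}\lesssim\lambda^{-\gamma}$. Using \eqref{LP} and
$\ell^1\subset\ell^q\subset\ell^2$, we get
\[
\norm{Tf}_q\lesssim\Big(\sum\norm{\F_\lambda P_\lambda f}_q^q\Big)^{1/q}
\lesssim\Big\|\sum\lambda^{-\gamma}|P_\lambda f|\Big\|_q
\lesssim\big\|\,|x|^{\gamma-n}*|f|\,\big\|_q\lesssim\norm f_p .
\]
The third step uses
$\sum\lambda^{n-\gamma}|\check\chi(\lambda x)|\lesssim|x|^{\gamma-n}$, and the last
is the Hardy--Littlewood--Sobolev inequality \cite{St}.
\end{proof}

\section{Microlocal techniques: Hardy space estimates}\label{s-hardy}

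We now prove Theorem \ref{t-hardy}. As before, we may assume that $\mu=-s(1,q)$,
localize as in Section \ref{s-proof}, and consider only finite sums in
$\lambda$.

\subsection{$\hardy^1\to L^q$ estimates for $q<\infty$}

The first inequality in \eqref{LP} holds for $p=1$ with $\norm f_{\hardy^1}$ on
the right \cite[\S2.5.8]{Tr}. For $2\le q<\infty$, $q\ne q_m$, the chain
\eqref{sum} with $p=1$ and Proposition \ref{p-1r} therefore give
$\norm{Tf}_q\lesssim\norm f_{\hardy^1}$.

\subsection{$\hardy^1\to L^\infty$ estimates}

Here $\mu=-\frac{n+1}2-\kappa$. In the regular case
$|K_\lambda|\lesssim\lambda^{-\kappa}$, which is summable. In the caustic case,
$\lambda^{-1}\nabla_yK_\lambda$ is again of the form \eqref{K}, so Lemma
\ref{l-majorant} and \eqref{w-int} give
\begin{equation}\label{Kinf}
|K_\lambda|+\lambda^{-1}|\nabla_yK_\lambda|
\lesssim\lambda^{\frac1{m+2}}\int_Iw(\lambda\Phi)\,d\alpha\lesssim1 .
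\end{equation}

An atom is a function $a_Q$ supported in a cube $Q$ of side $\ell\le1$, with
$|a_Q|\le\ell^{-n}$, and with mean zero if $\ell<1$. Every $f\in\hardy^1$ is a sum
$\sum c_ja_{Q_j}$ with $\sum|c_j|\lesssim\norm f_{\hardy^1}$ \cite{Go}. Each
$\F_\lambda$ is continuous from $L^1$ to $L^\infty$, so it suffices to show that
$\sum_\lambda|\F_\lambda a_Q(x)|\lesssim1$. As in \cite{SSS,Co}, we split the sum
at $\lambda\ell=1$.

If $\lambda\ell\le1$, then $a_Q$ has mean zero, and \eqref{Kinf} gives
$|\F_\lambda a_Q|\lesssim\lambda\ell$.

Let $\lambda\ell>1$. We may assume that there is a point $\bar y\in Q\cap U_Y$.
Put $\bar\Phi=\Phi(x,\alpha,\bar y)$, so that $|\Phi-\bar\Phi|\le C_1\ell$ for
$y\in Q\cap U_Y$, with a fixed $C_1\geq1$. We claim that
\begin{equation}\label{average}
\ell^{-n}\int_{Q\cap U_Y}w(\lambda\Phi)\,dy
\lesssim(\lambda\ell)^{-1}\,w(\bar\Phi/\ell).
\end{equation}
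If $|\bar\Phi|\le2C_1\ell$, this follows by integrating first in the variable
$y_j$ for which $|\p_{y_j}\Phi|\ge c$. Otherwise $|\Phi|\ge|\bar\Phi|/2$, and so
$w(\lambda\Phi)\lesssim(\lambda\ell)^{-2}w(\bar\Phi/\ell)$. This proves the claim.

Combining \eqref{Kinf}, \eqref{average}, and \eqref{w-int} with $\nu=1/\ell$, we
obtain
\[
|\F_\lambda a_Q|\lesssim(\lambda\ell)^{-1+\frac1{m+2}}
\qquad\text{for }\lambda\ell>1 .
\]
Both ranges of $\lambda$ thus contribute a bounded geometric sum, and Theorem
\ref{t-hardy} is proved. \qed

\appendix
\section{Independence of the phase function}\label{s-app}

We applied Definition \ref{d-simple} to a phase with two oscillatory variables.
This is legitimate because the definition does not depend on the phase, a fact
that is part of the setting of \cite{Co} (Lemma 2.7 there). For completeness we
give a short verification.

For a square matrix $M$ of size $d$ whose entries are germs of smooth functions
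on $\CR$, let $\mathcal I(M)$ be the ideal generated by its minors of size $d-1$.
This ideal does not change if $M$ is multiplied by an invertible matrix. It also
does not change if $M$ is enlarged to a block triangular matrix whose other
diagonal block is an identity.

Consider the differential, along $\CR$, of the map
\[
(x,y,\tau,\alpha)\mapsto(x,y,\phi'_\tau,\phi'_\alpha).
\]
It is block triangular. One diagonal block is an identity, and the other is
$\operatorname{diag}(0,\tau\Phi''_{\alpha\alpha})$, because
$\phi''_{\tau\tau}=0$ and $\phi''_{\tau\alpha}=\Phi'_\alpha=0$ on $\CR$. So its
ideal is generated by $\D$. Now use coordinates in the source whose last $N$
members are $\phi'_\tau,\phi'_\alpha$. The differential is again block triangular,
and its diagonal blocks are $d\pi$ and an identity. Hence $\D$ generates
$\mathcal I(d\pi)$, which does not involve the phase.

Two generators of an ideal in a local ring differ by a unit. Thus $\D$ is
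determined up to a nonvanishing smooth factor. By the Leibniz rule, such a
factor does not affect the conditions of Definition \ref{d-simple}.

\begin{thebibliography}{BGZZ}
\small

\bibitem[BGZZ]{BGZZ} S. Basu, S. Guo, R. Zhang and P. Zorin-Kranich,
\emph{A stationary set method for estimating oscillatory integrals},
J. Eur. Math. Soc. \textbf{28} (2026), 2067--2100.

\bibitem[BL]{BL} J. Bergh and J. L\"ofstr\"om,
\emph{Interpolation spaces. An introduction}, Springer, 1976.

\bibitem[Bo]{Bo} J. Bourgain,
\emph{Estimations de certaines fonctions maximales},
C. R. Acad. Sci. Paris S\'er. I Math. \textbf{301} (1985), 499--502.

\bibitem[Br]{Br} P. Brenner,
\emph{On $L_p$--$L_{p'}$ estimates for the wave-equation},
Math. Z. \textbf{145} (1975), 251--254.

\bibitem[BNW]{BNW} J. Bruna, A. Nagel and S. Wainger,
\emph{Convex hypersurfaces and Fourier transforms},
Ann. of Math. \textbf{127} (1988), 333--365.

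\bibitem[CCW]{CCW} A. Carbery, M. Christ and J. Wright,
\emph{Multidimensional van der Corput and sublevel set estimates},
J. Amer. Math. Soc. \textbf{12} (1999), 981--1015.

\bibitem[Co]{Co} A. Comech,
\emph{$L^p\to L^q$ regularity of Fourier integral operators with caustics},
Trans. Amer. Math. Soc. \textbf{356} (2004), 3429--3454.
Statement numbers refer to arXiv:math/0609024.

\bibitem[Du]{Du} J. J. Duistermaat,
\emph{Oscillatory integrals, Lagrange immersions and unfolding of singularities},
Comm. Pure Appl. Math. \textbf{27} (1974), 207--281.

\bibitem[Go]{Go} D. Goldberg,
\emph{A local version of real Hardy spaces},
Duke Math. J. \textbf{46} (1979), 27--42.

\bibitem[GW]{GW} S. Gomes and J. Wunsch,
\emph{Caustics of weakly Lagrangian distributions}, arXiv:2001.10647.

\bibitem[Gr]{Gr} M. Greenblatt,
\emph{A method for bounding oscillatory integrals in terms of non-oscillatory
integrals}, arXiv:2210.09093.

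\bibitem[H\"o]{Ho} L. H\"ormander,
\emph{Fourier integral operators. I},
Acta Math. \textbf{127} (1971), 79--183.

\bibitem[JZ]{JZ} Q. Jia and J. Zhang,
\emph{The effect of geometric focusing on dispersive estimates for the
Schr\"odinger and wave equations}, arXiv:2606.09280.

\bibitem[JMR]{JMR} J.-L. Joly, G. M\'etivier and J. Rauch,
\emph{Caustics for dissipative semilinear oscillations},
Mem. Amer. Math. Soc. \textbf{144} (2000), no.~685.

\bibitem[Se]{Se} A. Seeger,
\emph{Degenerate Fourier integral operators in the plane},
Duke Math. J. \textbf{71} (1993), 685--745.

\bibitem[SSS]{SSS} A. Seeger, C. D. Sogge and E. M. Stein,
\emph{Regularity properties of Fourier integral operators},
Ann. of Math. \textbf{134} (1991), 231--251.

\bibitem[St]{St} E. M. Stein,
\emph{Singular integrals and differentiability properties of functions},
Princeton University Press, 1970.

\bibitem[Str]{Str} R. S. Strichartz,
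\emph{Convolutions with kernels having singularities on a sphere},
Trans. Amer. Math. Soc. \textbf{148} (1970), 461--471.

\bibitem[Su]{Su} M. Sugimoto,
\emph{A priori estimates for higher order hyperbolic equations},
Math. Z. \textbf{215} (1994), 519--531.

\bibitem[Tr]{Tr} H. Triebel,
\emph{Theory of function spaces}, Birkh\"auser, 1983.

\end{thebibliography}

\end{document}
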